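\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Hou's Permutation Trinomials]{Hou's Permutation Trinomials via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou determined the elements $t\in\F_q^*$ for which $-{\tt x}+t{\tt x}^q+{\tt x}^{2q-1}$ permutes $\F_{q^2}$. We give a short, self-contained proof of his theorem. For odd $q$, both directions come from one identity, and the pigeonhole principle does the work previously done by power sums or by the theory of algebraic curves.
\end{abstract}

\maketitle

\section{Introduction}

Write $\F_q$ for the field of order $q$. A {\em permutation polynomial} (PP) of a finite field is a polynomial that acts bijectively on that field. In classifying the PPs of a given shape, the harder task is usually to show that no others exist. This note gives a simple proof of the following two theorems, which together form the main result of Hou \cite{Hou14a}. Throughout,
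\[
f=-{\tt x}+t{\tt x}^q+{\tt x}^{2q-1},\qquad t\in\F_q^*.
\]

\begin{thm}\label{T1.1}
For odd $q$, the trinomial $f$ permutes $\F_{q^2}$ exactly when $t^2=-2$ and $q\equiv 1\pmod 8$.
\end{thm}

\begin{thm}\label{T1.2}
For even $q>2$, the trinomial $f$ permutes $\F_{q^2}$ exactly when $\text{\rm Tr}_{q/2}(\frac 1t)=0$.
\end{thm}

The difficulty lies in the necessity part of Theorem~\ref{T1.1}. In \cite{Hou14a} it is overcome by expanding two power sums of $f$ and evaluating three sums of binomial coefficients. The result was extended to $a{\tt x}+b{\tt x}^q+{\tt x}^{2q-1}$ in \cite{Hou14b,Hou15}. A shorter route is now available: pass to a rational function of degree three as in Zieve \cite{Zie13}, and apply the classification of such functions that permute $\F_q\cup\{\infty\}$; see \cite{Li-Tan} for a recent use of this method. The difficulty then moves into the classification. Ferraguti and Micheli \cite{Fer-Mic} obtained it from the Chebotarev theorem, Ding and Zieve \cite[Theorem~1.3]{Din-Zie} from a consequence of the Weil bound and a computer check for $q\le 9$, and Hou \cite[\S3]{Hou20} from Hermite's criterion, partial fractions and a power sum formula of Carlitz. The last argument is the simplest that we know of and the closest to ours.

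We need none of these tools. The question is whether a certain rational function $R$ satisfies $R(u)=R(v)$ for some $u\ne v$ of trace zero. We write this equation in two equivalent ways,
\[
(u+v)^2=G(uv)\qquad\text{and}\qquad (u-v)^2=H(uv),
\]
where $G$ and $H$ are quadratic polynomials. If $t^2=-2$ and $q\equiv1\pmod 8$, then $H$ is a perfect square, which rules out a solution. If $t^2\ne-2$, the first equation allows at least $\frac{q+3}2$ values of $uv$ in $\F_q$ and the second at least $\frac{q-1}2$. Some value is allowed by both, and it yields a solution. Small fields and characteristic $3$ need no separate treatment.

Section 2 disposes of Theorem~\ref{T1.2}. The two equations above are derived in Section~3, and the two directions of Theorem~\ref{T1.1} follow in Sections 4 and 5.

\medskip
\noindent{\bf Remark.}
The new step is the use of the pair $G,H$ in Section 5; its model is the classical pigeonhole proof that every element of $\F_q$ is a sum of two squares. The other steps adapt known ideas. Lemma~\ref{L2.1} rephrases a special case of \cite[Lemma~2.1]{Zie09}, and Lemma~\ref{L3.1} is a direct form of the reduction in \cite{Zie13}. The proof of Theorem~\ref{T1.2} condenses the one in \cite{Hou14a}; compare \cite[Theorem~5.1]{Zie13}. The perfect square in Section 4 corresponds to the factorization in the proof of \cite[Theorem~3.4]{Hou20}. No result of these papers is assumed below.

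\section{Proof of Theorem~\ref{T1.2}}

By a {\em line} we mean a one-dimensional $\F_q$-subspace of $\F_{q^2}$. The following lemma holds for every $q$.

\begin{lem}\label{L2.1}
$f$ is a PP of $\F_{q^2}$ if and only if it has no root in $\F_{q^2}^*$ and sends distinct lines to distinct lines.
\end{lem}

\begin{proof}
We have $f(cx)=cf(x)$ for $c\in\F_q$. So whenever $f(x)\ne0$, the line $\F_qx$ is mapped bijectively onto the line $\F_qf(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
As $x$ runs through $\F_{q^2}^*$, the element $z=x^{q-1}$ runs through the solutions of $z^{q+1}=1$, and
\[
f(x)=(z+t+z^{-1})\,x^q,\qquad z+t+z^{-1}=z+t+z^q\in\F_q.
\]
The map $x\mapsto x^q$ permutes the lines. By Lemma~\ref{L2.1}, $f$ is therefore a PP if and only if $h={\tt x}^2+t{\tt x}+1$ has no root $z$ with $z^{q+1}=1$. If $h$ is irreducible over $\F_q$, it has such a root, because its roots $z,z^q$ have product $1$. If $h$ splits over $\F_q$, such a root would satisfy $z^2=1$, giving $z=1$ and $t=0$, which is excluded. Thus $f$ is a PP if and only if $h$ splits over $\F_q$, that is, $0=\text{Tr}_{q/2}(t^{-2})=\text{Tr}_{q/2}(t^{-1})$.
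\end{proof}

\section{The Equation $R(u)=R(v)$}

From now on $q$ is odd, and ``square'' and ``nonsquare'' refer to $\F_q$, with $0$ counted as a square. Let
\[
V=\{u\in\F_{q^2}:u^q=-u\}.
\]
Then $V$ is a line, $\F_{q^2}=\F_q\oplus V$, and $uv\in\F_q$ for $u,v\in V$. By Euler's criterion, {\em the nonzero elements of $V$ are precisely the square roots of the nonsquares}.

For $0\ne\epsilon\in V$ we have $\epsilon^{-1}f(\epsilon{\tt x})=-{\tt x}-t{\tt x}^q+{\tt x}^{2q-1}$. Hence neither side of Theorem~\ref{T1.1} changes when $t$ is replaced by $-t$, and we may assume throughout that $t\ne4$. Put
\[
s=4/t,\qquad a=1+s,\qquad b=1-s\ne0.
\]

\begin{lem}\label{L3.1}
$f$ is a PP of $\F_{q^2}$ if and only if $b$ is a square and the map
\[
R:V\to V,\qquad R(u)=\frac{u^3-au}{1-bu^2},
\]
is injective.
\end{lem}

\begin{proof}
For $u\in V$ we have $f(u)=-tu$, so $f(V)=V$. Every other line contains exactly one element $1+u$ with $u\in V$. Since $(1+u)^q=1-u$,
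\[
f(1+u)=t(1-u)-\frac{4u}{1+u}=\frac t{1-u^2}\bigl[(1-bu^2)+(u^3-au)\bigr].
\]
Here $t/(1-u^2)\in\F_q^*$, $1-bu^2\in\F_q$ and $u^3-au\in V$. If $b$ is a nonsquare, choose $u\in V$ with $u^2=1/b$; then $f(1+u)\in V=f(V)$, so $f$ is not injective. If $b$ is a square, then $1-bu^2$ never vanishes on $V$, and $f$ maps the line through $1+u$ onto the line through $1+R(u)$. Now apply Lemma~\ref{L2.1}.
\end{proof}

Define
\[
G=({\tt x}+a)(b{\tt x}+1),\qquad H=G-4{\tt x}=b{\tt x}^2+(ab-3){\tt x}+a.
\]
The numerator of $R(u)-R(v)$ is
\[
\begin{split}
&(u^3-au)(1-bv^2)-(v^3-av)(1-bu^2)\\
&\qquad=(u-v)(u^2+uv+v^2-bu^2v^2-abuv-a)\\
&\qquad=(u-v)\bigl[(u+v)^2-G(uv)\bigr].
\end{split}
\]
So if $b$ is a square and $u,v\in V$ are distinct, then
\begin{equation}\label{3.1}
R(u)=R(v)\iff(u+v)^2=G(uv)\iff(u-v)^2=H(uv).
\end{equation}
Since $ab=1-s^2$, the discriminants of $G$ and $H$ are
\[
D(G)=(1-ab)^2=s^4\ne0,\qquad D(H)=(1-ab)(9-ab)=s^2(s^2+8).
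\]
In particular,
\begin{equation}\label{3.2}
D(H)=0\iff t^2=-2.
\end{equation}
Finally, $t^2=-2$ gives $s=-2t$, so that
\begin{equation}\label{3.3}
b=1+2t=-(t-1)^2\qquad\text{if }t^2=-2.
\end{equation}

\section{Proof of Theorem~\ref{T1.1}, Sufficiency}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
($\Leftarrow$) Let $t^2=-2$ and $q\equiv1\pmod 8$. Then $-1$ is a square, and by \eqref{3.3} so is $b$. By \eqref{3.2}, $H=b({\tt x}-c)^2$ for some $c\in\F_q$. For distinct $u,v\in V$, it follows that $H(uv)$ is a square, whereas $(u-v)^2$ is a nonsquare. Hence $R(u)\ne R(v)$ by \eqref{3.1}, and $f$ is a PP by Lemma~\ref{L3.1}.
\end{proof}

\section{Proof of Theorem~\ref{T1.1}, Necessity}

We begin with a standard count.

\begin{lem}\label{L5.1}
Let $g\in\F_q[{\tt x}]$ be a quadratic polynomial whose discriminant is nonzero and whose leading coefficient is a square. Then $g(w)$ is a nonsquare for at least $\frac{q-1}2$ elements $w\in\F_q$.
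\end{lem}

\begin{proof}
After scaling $g$ and translating ${\tt x}$, we may take $g={\tt x}^2-d$ with $d\ne0$. The equation $y^2=g(w)$ reads $(w-y)(w+y)=d$, so it has $q-1$ solutions $(w,y)\in\F_q^2$. Suppose that $g(w)$ is a square for exactly $n$ elements $w$. Each of them gives two solutions, except that a root of $g$ gives one. Hence $2n-2\le q-1$, that is, $q-n\ge\frac{q-1}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
($\Rightarrow$) Let $f$ be a PP of $\F_{q^2}$. By Lemma~\ref{L3.1}, $b$ is a square and $R$ is injective.

\medskip
$1^\circ$ Suppose that $t^2\ne-2$. By \eqref{3.2}, Lemma~\ref{L5.1} applies to $H$ as well as to $G$. Moreover, $G$ has the two distinct roots $-a$ and $-1/b$ in $\F_q$. Therefore
\begin{align*}
\bigl|\{w\in\F_q: G(w)\text{ is zero or a nonsquare}\}\bigr|&\ge\tfrac{q-1}2+2,\\
\bigl|\{w\in\F_q: H(w)\text{ is a nonsquare}\}\bigr|&\ge\tfrac{q-1}2.
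\end{align*}
These bounds add up to $q+1$, so some $w$ lies in both sets. Write $G(w)=\sigma^2$ and $H(w)=\delta^2$ with $\sigma,\delta\in V$ and $\delta\ne0$. Then
\[
u=\frac{\sigma+\delta}2\qquad\text{and}\qquad v=\frac{\sigma-\delta}2
\]
are distinct elements of $V$, and $uv=\frac14\bigl(G(w)-H(w)\bigr)=w$. Thus $(u+v)^2=G(uv)$, and \eqref{3.1} gives $R(u)=R(v)$, a contradiction. Hence $t^2=-2$.

\medskip
$2^\circ$ Since $b$ is a nonzero square, \eqref{3.3} shows that $-1=i^2$ for some $i\in\F_q$. The element $(1+i)/t\in\F_q^*$ has square $-i$, so its order is $8$. Therefore $q\equiv1\pmod 8$.
\end{proof}

\end{document}
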